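\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dsum}[1]{\underset{#1}{\overrightarrow{\bigoplus}}\,}
\newcommand{\dplus}{\mathbin{\overrightarrow{\oplus}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Decomposing tournament limits by their degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Th\"ornblad showed that tournament kernels and tournament limits split, in essentially one way, into linearly ordered irreducible components with a transitive part interlaced. We give a short proof, valid for kernels on arbitrary probability spaces. A single identity shows that the components correspond to the gaps in the zero set of a continuous function on $[0,1]$, which is computed from the degree distribution. Existence and uniqueness both follow from this description.
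\end{abstract}

\maketitle

\section{Introduction}

A graph limit records the asymptotic subgraph densities of a sequence of large graphs. Lov\'asz and Szegedy \cite{LS} showed that such a limit can be represented by a function of two variables, called a kernel, and Diaconis and Janson \cite{DJ} treated the directed case. For tournaments the kernels are the functions $W$ with values in $[0,1]$ and $W(x,y)+W(y,x)=1$. Many kernels represent the same limit, so a structure found in a kernel belongs to the limit only if it is independent of the representative.

A finite tournament consists of irreducible components arranged in a line, with all edges between components pointing forwards \cite{Moon}. Following Janson's work on connected components of graph limits \cite{Janson}, Th\"ornblad extended this to tournament kernels and tournament limits \cite[Theorems 6.11 and 9.1]{T}. There are now countably many irreducible components, together with a transitive part which may lie between them like a Cantor set of positive measure. His proof finds the components as the atoms of a $\sigma$--algebra generated by ``intervals'', and treats the non--atomic part by approximation and an estimate for $3$--cycles. For uniqueness it uses the almost sure irreducibility of the infinite tournament sampled from an irreducible kernel, and the decomposition of countable tournaments. Hladk\'y and Savick\'y \cite[Theorem 2.2]{HS} have since decomposed general directed kernels into strong components. Their statement concerns a fixed kernel and does not compare different representatives of a limit.

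Our aim is to prove both of Th\"ornblad's theorems by writing the decomposition down. If $\delta$ is the indegree function of a kernel, then the components are the sets $\{a\le\delta<b\}$, where $a<b$ are consecutive zeros in $[0,1]$ of
\[
 \varphi(s)=\frac{s^2}{2}-\int (s-\delta)_+\,d\mu .
\]
They are therefore countably many and linearly ordered from the start, and the rest of the space is ordered by $\delta$ itself. Degrees can be read off from a sample, so independence of the representative follows from the law of large numbers. No paths, cycles or approximation arguments occur, and the only result about graph limits that we use is the representation theorem of \cite{DJ}.

The ingredients have a history. A finite tournament is irreducible exactly when Landau's inequalities \cite{Landau} for its scores are strict on all non--empty proper subsets; see \cite{HM}. The kernel form of this criterion is in \cite[Theorem 8.2]{T}, and the inequalities and the degree distribution of a limit are studied in \cite{T2}. Our ordering map $\eta$ is the one of \cite{T}, where it is defined after the components have been found. The use of the infinite sample for uniqueness comes from \cite{Janson,T}. Landau's inequalities are known to express a convex ordering of distributions (see \cite{AK}), and splitting two convexly ordered distributions at the zeros of a function like $\varphi$ is a device of Beiglb\"ock and Juillet \cite{BJ} in martingale transport. What we add is that this splitting yields the whole decomposition.

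Section 2 fixes notation and Section 3 contains the key identity. Kernels are decomposed in Section 4. In Section 5 we pass from kernels to limits, and in Section 6 we prove the decomposition theorem for limits.

\section{Preliminaries}

For finite digraphs $F$ and $G$, let $t(F,G)$ be the probability that a uniformly random map $V(F)\to V(G)$ sends edges to edges. A \emph{tournament limit} $\Gamma$ is a family of numbers $t(F,\Gamma)=\lim_n t(F,G_n)$, one for each $F$, where the $G_n$ are finite tournaments whose orders tend to infinity.

Let $(\cS,\mu)$ be any probability space. All subsets considered are measurable. A \emph{tournament kernel}, or simply a kernel, is a measurable $W:\cS^2\to[0,1]$ with $W(x,y)+W(y,x)=1$ a.e. We identify kernels that agree a.e. If $\mu(A)>0$, then $W|_A$ denotes the restriction of $W$ to $A^2$, where $A$ carries the measure $\mu/\mu(A)$.

To form the random tournament $G(\infty,W)$ on $\{1,2,\dots\}$, take independent points $X_1,X_2,\dots$ with law $\mu$. Given these, direct each pair $u<v$ independently, from $u$ to $v$ with probability $W(X_u,X_v)$. Let $G(k,W)$ be the subtournament on $[k]=\{1,\dots,k\}$. For a digraph $F$ on $[k]$ put $t(F,W)=\pP[F\subseteq G(k,W)]$. We say that $W$ \emph{represents} $\Gamma$ if $t(F,W)=t(F,\Gamma)$ for all $F$.

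\begin{theorem}[{Diaconis and Janson \cite[Section 9]{DJ}}]\label{thm:DJ}
Every tournament kernel represents a tournament limit, and every tournament limit is represented by a tournament kernel.
\end{theorem}

The result in \cite{DJ} concerns digraphs, for which the sampling rule may also produce loops, non--adjacent pairs and pairs joined in both directions. It says that every digraph limit is represented by such a rule, and that the samples from a rule converge almost surely to a limit which the rule represents. In a limit of tournaments the loop and the $2$--cycle have density $0$ and the edge has density $1/2$. The three extra possibilities then have probability $0$, which gives the form above.

If $F$ is a tournament on $[k]$, then
\begin{equation}\label{eq:density}
 t(F,W)=\pP[G(k,W)=F]=\E\prod_{(u,v)\in E(F)}W(X_u,X_v).
\end{equation}
Every other density is a sum of these. Thus two kernels represent the same limit if and only if the numbers \eqref{eq:density} agree, that is, if and only if their infinite random tournaments have the same law.

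\section{Basic facts about cuts}

In this section we determine the places at which a kernel $W$ on $(\cS,\mu)$ can be split in two.

\begin{definition}
A set $B\subseteq\cS$ is a \emph{cut} if $W=1$ a.e.\ on $B\times B^c$, or equivalently $W=0$ a.e.\ on $B^c\times B$. The kernel is \emph{irreducible} if every cut has measure $0$ or $1$. It is \emph{transitive} if, for a.e.\ $(x,y,z)$, the inequalities $W(x,y)>0$ and $W(y,z)>0$ imply $W(x,z)=1$.
\end{definition}

Writing $z_+=\max(z,0)$, define
\[
 \delta(x)=\int_{\cS}W(y,x)\,d\mu(y),\qquad
 \varphi(s)=\frac{s^2}{2}-\int_{\cS}(s-\delta)_+\,d\mu ,
\]
and let $K=\{s\in[0,1]:\varphi(s)=0\}$. The set $K$ is closed, since $\varphi$ is continuous.

\begin{lemma}\label{lem:key}
The set $K$ is the set of measures of cuts. If $s\in K$, then both $\{\delta<s\}$ and $\{\delta\le s\}$ are cuts of measure $s$.
\end{lemma}

\begin{proof}
For any $B\subseteq\cS$, the relation $W(x,y)+W(y,x)=1$ gives $\int_{B\times B}W\,d\mu^2=\mu(B)^2/2$. Hence $\int_B\delta\,d\mu=\mu(B)^2/2+\int_{B^c\times B}W\,d\mu^2$. Completing the square,
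\begin{equation}\label{eq:key}
 \frac{(s-\mu(B))^2}{2}+\int_{B^c\times B}W\,d\mu^2
 \;=\;\frac{s^2}{2}-\int_B(s-\delta)\,d\mu .
\end{equation}
The left side is non--negative, and it vanishes exactly when $B$ is a cut of measure $s$. The minimum of the right side over all $B$ is $\varphi(s)$, and it is attained both at $\{\delta<s\}$ and at $\{\delta\le s\}$.
\end{proof}

In particular $0,1\in K$. A \emph{gap} of $K$ is an interval $[a,b)$ with $a<b$ and $K\cap[a,b]=\{a,b\}$. The gaps are disjoint, so there are countably many of them, and they cover $[0,1]\setminus K$ because $K$ is closed. For example, $W=1/2$ has $\varphi(s)=\min(s,1-s)^2/2$ and the single gap $[0,1)$. The kernel $\one_{\{x<y\}}$ on $[0,1]$ has $\varphi=0$ and no gaps.

\section{Decompositions of tournament kernels}

We first recall the direct sums of \cite{T}, and then show that each gap gives one summand. The data for a direct sum are
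\begin{itemize}
 \item a countable, possibly empty, set $\cQ$ and weights $\alpha_i>0$, $i\in\cQ$, with $\alpha:=\sum_i\alpha_i\le1$;
 \item kernels $W_i$ on probability spaces $(\cS_i,\mu_i)$, $i\in\cQ$;
 \item a non--atomic probability space $(\cI,\mu_{\cI})$, which is omitted if $\alpha=1$;
 \item a map $\eta:\cQ\sqcup\cI\to[0,1]$, injective on $\cQ$, whose restriction to $\cI$ is measurable and has null fibres.
\end{itemize}
Give $\cS=\cI\sqcup\bigsqcup_i\cS_i$ the measure $\mu=(1-\alpha)\mu_{\cI}+\sum_i\alpha_i\mu_i$, and regard $\eta$ as a function on $\cS$ with value $\eta(i)$ on $\cS_i$.

\begin{definition}
The \emph{direct sum} $\bigl(\dsum{i\in\cQ}\alpha_iW_i,\cI,\eta\bigr)$ is the kernel on $(\cS,\mu)$ that equals $W_i$ on each $\cS_i^2$ and $\one_{\{\eta(x)<\eta(y)\}}$ elsewhere. The \emph{position} of the summand $i$ is
\begin{equation}\label{eq:position}
 c_i=\mu\{\eta<\eta(i)\}
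 =\sum_{j:\,\eta(j)<\eta(i)}\alpha_j+(1-\alpha)\,\mu_{\cI}\{\eta<\eta(i)\}.
\end{equation}
\end{definition}

This is a kernel, since the pairs outside $\bigcup_i\cS_i^2$ with $\eta(x)=\eta(y)$ form a null set. Edges point towards larger values of $\eta$, so each set $\{\eta\le s\}$ is a cut.

\begin{remark}
In \cite{T} the condition on $\eta|_{\cI}$ is called injectivity up to null sets. For kernels on general spaces it has to be read as above: for $W(x,y)=\one_{\{x_1<y_1\}}$ on $\cS=[0,1]^2$, the map $\eta$ can depend only on the first coordinate. A map that is injective outside a null set has null fibres, so our uniqueness statements cover the literal reading too. For limits we shall obtain an injective $\eta|_{\cI}$.
\end{remark}

\begin{theorem}\label{thm:kernel}
Let $W$ be a tournament kernel on $(\cS,\mu)$. Let $[a_i,b_i)$, $i\in\cQ$, be the gaps of $K$, and let $L=[0,1]\setminus\bigcup_i[a_i,b_i)\subseteq K$. Partition $\cS$ into the sets
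\[
 \cS_i=\{a_i\le\delta<b_i\},\qquad \cI=\{\delta\in L\},
\]
and put $\eta(i)=a_i$ for $i\in\cQ$ and $\eta=\delta$ on $\cI$. Then the following hold.
\begin{enumerate}[(i)]
 \item Each $\cS_i$ has measure $\alpha_i=b_i-a_i>0$, and $W|_{\cS_i}$ is irreducible.
 \item The map $\eta:\cI\to L$ carries $\mu|_{\cI}$ to Lebesgue measure on $L$. In particular its fibres are null and $\mu|_{\cI}$ is non--atomic.
 \item With the normalised restrictions of $\mu$ as $\mu_i$ and $\mu_{\cI}$, and with $\cI$ omitted if it is null,
 \[
  W=\Bigl(\dsum{i\in\cQ}\alpha_iW|_{\cS_i},\cI,\eta\Bigr)\quad\text{a.e.}
 \]
 The summand $i$ has position $a_i$.
 \item The kernel $W|_A$ is transitive for every non--null $A\subseteq\cI$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem:key}, the sets $\{\delta<a_i\}$ and $\{\delta<b_i\}$ are cuts of measures $a_i$ and $b_i$, so $\mu(\cS_i)=b_i-a_i$. Let $A$ be a cut of $W|_{\cS_i}$ and put $B=\{\delta<a_i\}\cup A$. A pair in $B\times B^c$ either goes from one of these two cuts to its complement, or lies in $A\times(\cS_i\setminus A)$. Hence $B$ is a cut of $W$. Its measure $a_i+\mu(A)$ lies in $K\cap[a_i,b_i]=\{a_i,b_i\}$, so $\mu(A)$ is $0$ or $\mu(\cS_i)$.

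(ii) For $s\in[0,1]$ let $s^*=\min(K\cap[s,1])$. Since $L\subseteq K$ and $s^*$ is not interior to a gap,
\[
 L\cap[0,s)=[0,s^*)\setminus\bigcup_{i:\,b_i\le s^*}[a_i,b_i).
\]
By Lemma \ref{lem:key}, the law of $\delta$ agrees with Lebesgue measure on $[0,s^*)$, on every gap and on $\{1\}$. The two measures thus agree on every $L\cap[0,s)$ and on $\{1\}$, so their restrictions to $L$ coincide. There is no atom in $\cI$, since $\eta$ would be a.e.\ constant on it.

(iii) As a function on $\cS$, we have $\eta(x)=\max(K\cap[0,\delta(x)])$. Therefore
\[
 \{\eta<s\}=\{\delta<s^*\},
\]
which is a cut of measure $s^*$. Applying this to all rational $s\in[0,1]$, we get $W(x,y)=1$ for a.e.\ pair with $\eta(x)<\eta(y)$, and hence $W(x,y)=0$ for a.e.\ pair with $\eta(x)>\eta(y)$. By (ii), almost all remaining pairs lie in $\bigcup_i\cS_i^2$. Taking $s=a_i$ gives the position.

(iv) By (iii), $W(x,y)=\one_{\{\eta(x)<\eta(y)\}}$ a.e.\ on $\cI^2$.
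\end{proof}

The next lemma says that a kernel has no other decomposition.

\begin{lemma}\label{lem:unique}
Let $W=\bigl(\dsum{i\in\cQ}\alpha_iW_i,\cI,\eta\bigr)$ be any direct sum of irreducible kernels, and let $J_i=[c_i,c_i+\alpha_i)$. Then $i\mapsto J_i$ is a bijection from $\cQ$ to the set of gaps of $K$, and $\cS_i=\{\delta\in J_i\}$ up to a null set.
\end{lemma}

\begin{proof}
Write $\cS'_j$ and $\eta'$ for the sets and the map given by Theorem \ref{thm:kernel}. Inclusions below are up to null sets. For every $s$, the cut $\{\eta'\le s\}$ meets $\cS_i$ in a cut of $W_i$, which has $\mu_i$--measure $0$ or $1$. Thus $\eta'$ is a.e.\ constant on $\cS_i$. The only non--null fibres of $\eta'$ are the $\cS'_j$, so $\cS_i\subseteq\cS'_j$ for some $j$. By the same argument each $\cS'_j$ is contained in some $\cS_k$. Both families consist of disjoint non--null sets, so they coincide.

In any direct sum, $\int_{\cS_i}\delta\,d\mu=c_i\alpha_i+\alpha_i^2/2$ with $\alpha_i=\mu(\cS_i)$. The set $\cS_i$ therefore determines both the weight and the position. So if $\cS_i=\cS'_j$, then $J_i=[a_j,b_j)$ by Theorem \ref{thm:kernel}.
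\end{proof}

\section{Direct sums and irreducibility of tournament limits}

We now check that the objects above do not depend on the choice of representatives, beginning with direct sums.

Let $W=\bigl(\dsum{i\in\cQ}\alpha_iW_i,\cI,\eta\bigr)$ and let $F$ be a tournament on $[k]$. Put $Y_v=i$ if $X_v\in\cS_i$ and $Y_v=X_v$ if $X_v\in\cI$. Let $F_i$ be the subtournament of $F$ on $\{v:Y_v=i\}$. Conditioning on $Y_1,\dots,Y_k$ in \eqref{eq:density} gives
\begin{equation}\label{eq:sum}
 t(F,W)=\E\Biggl[\prod_{(u,v)\in E(F)}\one_{\{\eta(Y_u)\le\eta(Y_v)\}}\prod_{i\in\cQ}t(F_i,W_i)\Biggr],
\end{equation}
where an empty $F_i$ contributes the factor $1$. The right side depends on $W_i$ only through the limit it represents, and on $(\cI,\mu_{\cI})$ only through the law of $\eta|_{\cI}$. This justifies the following definition.

\begin{definition}
For tournament limits $\Gamma_i$, the \emph{direct sum} $\bigl(\dsum{i\in\cQ}\alpha_i\Gamma_i,\cI,\eta\bigr)$ is the limit represented by $\bigl(\dsum{i\in\cQ}\alpha_iW_i,\cI,\eta\bigr)$, where $W_i$ is any kernel representing $\Gamma_i$. A limit is \emph{reducible} if it is a two--term direct sum $r\Gamma_1\dplus(1-r)\Gamma_2$ with $0<r<1$, and \emph{irreducible} otherwise.
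\end{definition}

This direct sum is the limit constructed in \cite[Section 7]{T}, where \eqref{eq:sum} appears expanded according to the vertices that fall in $\cI$.\footnote{The factor $\binom{v(F)}{p}$ in that expansion, as printed in the arXiv version, should be omitted. With it, a single edge would have density $3/4$ when there is one summand, of weight $1/2$, preceding $\cI$.}

\begin{lemma}\label{lem:invariant}
Let $W$ represent $\Gamma$, let $J\subseteq[0,1]$ be a Borel set and let $A=\{\delta\in J\}$. Then $\mu(A)$ depends only on $\Gamma$ and $J$. If $\mu(A)>0$, the same is true of the limit represented by $W|_A$.
\end{lemma}

\begin{proof}
In $G(\infty,W)$ put $D_v=\limsup_n\frac1n\#\{u\le n:u\to v\}$. Given $X_v$, the events $\{u\to v\}$, $u\ne v$, are independent and have probability $\delta(X_v)$. By the strong law of large numbers, $D_v=\delta(X_v)$ almost surely. Hence $\mu(A)=\pP[D_1\in J]$, and if this is positive, then for every tournament $F$ on $[k]$,
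\[
 t(F,W|_A)=\pP\bigl[G(k,W)=F\bigm|D_1,\dots,D_k\in J\bigr].
\]
These probabilities are determined by the law of $G(\infty,W)$, and so by $\Gamma$.
\end{proof}

\begin{corollary}\label{cor:irreducible}
Let $W$ represent $\Gamma$. Then $K$ depends only on $\Gamma$, and $\Gamma$ is irreducible if and only if $W$ is.
\end{corollary}

\begin{proof}
The set $K$ is defined from the law of $\delta$, which depends only on $\Gamma$ by Lemma \ref{lem:invariant}. If $W$ has a cut $B$ of measure $r\in(0,1)$, then $W=rW|_B\dplus(1-r)W|_{B^c}$, so $\Gamma$ is reducible. Conversely, if $\Gamma$ is reducible, then some representative has a cut of measure $r\in(0,1)$. By Lemma \ref{lem:key} we have $r\in K$, and so $W$ has such a cut too.
\end{proof}

\section{Decompositions of tournament limits}

It remains to combine the last two sections. Note that the uniqueness statement below assumes no normalisation of $\eta$ or $\eta'$.

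\begin{theorem}\label{thm:limit}
Every tournament limit can be written as
\[
 \Gamma=\Bigl(\dsum{i\in\cQ}\alpha_i\Gamma_i,\cI,\eta\Bigr)
\]
with all $\Gamma_i$ irreducible. One may arrange that $\eta|_{\cI}$ is injective, and that $\eta(\cI)$ and the intervals $[\eta(i),\eta(i)+\alpha_i)$ partition $[0,1]$ up to a null set.

Suppose that $\bigl(\dsum{i\in\cQ}\alpha_i\Gamma_i,\cI,\eta\bigr)$ and $\bigl(\dsum{i\in\cQ'}\alpha'_i\Gamma'_i,\cI',\eta'\bigr)$ are any two direct sums of irreducible limits, both equal to $\Gamma$. Then there is a bijection $f:\cQ\to\cQ'$ such that, for all $i,j\in\cQ$,
\[
 \alpha_i=\alpha'_{f(i)},\qquad \Gamma_i=\Gamma'_{f(i)},\qquad
 \eta(i)<\eta(j)\iff\eta'(f(i))<\eta'(f(j)),
\]
and, unless the weights sum to $1$ so that $\cI$ and $\cI'$ are omitted,
\begin{equation}\label{eq:interlace}
 \mu_{\cI}\{x\in\cI:\eta(x)<\eta(i)\}=\mu'_{\cI'}\{x\in\cI':\eta'(x)<\eta'(f(i))\}.
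\end{equation}
\end{theorem}

\begin{proof}
\textit{Existence.} Take a kernel $W$ representing $\Gamma$ and decompose it by Theorem \ref{thm:kernel}. Then $\Gamma$ is the corresponding direct sum of the limits $\Gamma_i$ represented by the $W|_{\cS_i}$, and these are irreducible by Corollary \ref{cor:irreducible}. The intervals $[\eta(i),\eta(i)+\alpha_i)$ are the gaps, and together with $L$ they partition $[0,1]$. If $L$ is null, then $\cI$ is omitted and we are done. Otherwise replace $\cI$ by $L$ with normalised Lebesgue measure, and $\eta|_{\cI}$ by the identity. By Theorem \ref{thm:kernel}(ii) this preserves the law of $\eta|_{\cI}$, so by \eqref{eq:sum} it preserves the direct sum.

\textit{Uniqueness.} Consider the first sum, and choose kernels $W_i$ representing the $\Gamma_i$. They are irreducible by Corollary \ref{cor:irreducible}, and their direct sum $W$ represents $\Gamma$. By Lemma \ref{lem:unique}, the intervals $J_i=[c_i,c_i+\alpha_i)$ list the gaps of $K$ without repetition, and $\Gamma_i$ is represented by $W|_{\{\delta\in J_i\}}$. By Corollary \ref{cor:irreducible} and Lemma \ref{lem:invariant}, the set of pairs $(J_i,\Gamma_i)$ depends only on $\Gamma$.

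The second sum therefore gives the same set of pairs. This yields a bijection $f$ with $c_i=c'_{f(i)}$, $\alpha_i=\alpha'_{f(i)}$ and $\Gamma_i=\Gamma'_{f(i)}$. If $\eta(i)<\eta(j)$, then $c_j\ge c_i+\alpha_i>c_i$, and likewise in the second sum. So the positions determine the order of the summands, and $f$ preserves it. It follows that the sums over $j$ in \eqref{eq:position} are the same for $i$ and for $f(i)$. Subtracting them from $c_i=c'_{f(i)}$ and dividing by $1-\alpha$ gives \eqref{eq:interlace}.
\end{proof}

\begin{remark}
The proof shows slightly more. The weights of the components, their order and their interlacing with the transitive part are all read off from $K$, so they are determined by the degree distribution of $\Gamma$ alone.
\end{remark}

\end{document}
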